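\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Continuity of Euclidean minima for weighted norms\\ with applications to Euclidean windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $K$ be a number field with infinitely many units, and let $f_c$ be the norm of $K$ altered so that one prime ideal $\p$ has weight $c$. We prove that the Euclidean minimum of $f_c$ is a continuous function of $c$ on $[\N\p,\infty)$, which answers a question of Cavallar and Lemmermeyer. As an application, we show that the minimum equals $1$ at every finite endpoint of a Euclidean window beyond $\N\p$, and that these endpoints are roots of rational numbers when $K$ has unit rank at least two and is not CM.
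\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be a number field of degree $n$ with ring of integers $\OO$, and write $\N$ for the absolute value of the norm. Fix a nonzero prime ideal $\p$, with valuation $v$ and norm $q=\N\p$. For $c>0$, the \emph{weighted norm} $f_c$ is given by $f_c(0)=0$ and
\[f_c(z)=\N(z)\,(c/q)^{v(z)}\qquad(z\in K^\times).\]
It is multiplicative, it gives $\p$ the weight $c$ in place of $q$, and $f_q=\N$. Its \emph{Euclidean minimum} is
\[M(f_c)=\sup_{\xi\in K}\ \inf_{z\in\xi+\OO}f_c(z),\]
so $M(f_q)$ is the classical Euclidean minimum $M(K)$. The \emph{Euclidean window} of $\p$ is the set of $c>1$ for which $f_c$ is a Euclidean function, meaning that every coset $\xi+\OO$ contains some $z$ with $f_c(z)<1$. A weight $c>1$ lies in the window if $M(f_c)<1$, and lies outside it if $M(f_c)>1$.

Weighted norms go back to Lenstra, and Clark \cite{clark} used one to show that the integers of $\Q(\sqrt{69})$ are Euclidean although they are not norm-Euclidean. Cavallar and Lemmermeyer \cite{cl} proved that a nonempty window is an interval, and found that the minimum of a weighted norm can be irrational and non-isolated. They asked (\cite{cl}, Section 8) whether windows are open, and whether $M(f_c)$ is continuous in $c$ on $[q,\infty)$, when the unit rank is at least one. Cardon \cite{cardon} recently answered the first question in the negative: the window of the prime above $2$ in $\Z[\sqrt{14}]$ is $(\sqrt5,T]$ for an explicit algebraic number $T$. He also showed that $M(f_T)=1$. He lists the second question as open, even for this one ring and for $c$ inside the window (\cite{cardon}, Question 7.1).

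Continuity is not a formal matter. The function $M(f_c)$ is a supremum of continuous functions, so it is lower semicontinuous, but the exponents $v(z)$ are unbounded and these functions are not evidently equicontinuous. For $K=\Q$ the minimum does jump, from $1/2$ at $c=q$ to $1$ at every $c>q$ (see \cite{cl}). The jump is caused by points that are close to $0$ and highly divisible by $\p$.

We show that one unit of infinite order is enough to prevent such jumps.

\begin{theorem}\label{main}
Let $K$ be a number field of unit rank at least one, and let $\p$ be any nonzero prime ideal of $\OO$. Then $c\mapsto M(f_c)$ is finite and continuous on $[q,\infty)$. On each compact subinterval of $(q,\infty)$, it is Lipschitz if the unit rank is at least two, and it has modulus of continuity $O(h\log(1/h))$ if the unit rank is one.
\end{theorem}

In unit rank one the interval $[q,\infty)$ cannot be enlarged, since $M(f_c)=\infty$ for all $c<q$ (Proposition \ref{below}).

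For $c>q$ we prove the theorem by capping the valuation at a level $k$ and showing that the capped minima converge locally uniformly. In rank one, we cut from a unit orbit the piece between two consecutive close approaches to the origin, and repeat it to form a new periodic orbit. Repeating a piece of an orbit to obtain an arithmetic point is a known device: see Barnes and Swinnerton-Dyer \cite{bsd} and, in symbolic form, Ramsey \cite{ramsey} and Cardon \cite{cardon}. The difficulty here is that closing an orbit involves division by a number $\eps^P-1$, which can lower valuations, and the loss of a single power of $\p$ costs a fixed factor. We choose the number of repetitions so that nothing is lost. In higher rank, very close approaches to the origin do not occur. The endpoint $c=q$ needs a separate argument.

The theorem, and the method of its proof, give the following information about windows.

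\begin{corollary}\label{cor1}
Suppose that $K$ has unit rank at least one. If the window of $\p$ is nonempty, then $M(f_c)=1$ at each of its endpoints $c\in(q,\infty)$. If $M(K)<1$, then the window of every prime $\p$ contains an interval $[q,q')$ with $q'>q$.
\end{corollary}

\begin{corollary}\label{cor2}
Suppose that $K$ has unit rank at least two and is not CM. Then every compact subinterval of $[q,\infty)$ splits into finitely many intervals on each of which $M(f_c)=ac^j$ with $a\in\Q$ and $j\in\Z$. The window of $\p$ meets $[q,\infty)$ in a relatively open set, and each of its endpoints in $(q,\infty)$ is a root of a rational number.
\end{corollary}

\section{The functions $m_w$}\label{sec:mw}

From now on $K$ has unit rank at least one. We use the parameter $w=c/q$, and write
\[F_w(z)=\N(z)w^{v(z)},\qquad m_w(\xi)=\inf_{z\in\xi+\OO}F_w(z),\qquad \mu(w)=\sup_{\xi\in K}m_w(\xi)=M(f_c).\]
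For an integer $k\geq1$ we also put
\[F_{w,k}(z)=\N(z)w^{\min(v(z),k)},\]
and we define $m_{w,k}$ and $\mu_k$ from $F_{w,k}$ in the same way. Both $F_w$ and $F_{w,k}$ vanish at $0$. These functions, and hence $m_w$ and $m_{w,k}$, are unchanged when the argument is multiplied by a unit. For $w\geq 1$ we have $\mu_k(w)\leq\mu(w)$.

If $v(\xi)\geq0$, we call $\xi$ \emph{$\p$-integral}, and then $m_w(\xi)$ is nondecreasing in $w$. If $v(\xi)<0$, then every element of $\xi+\OO$ has valuation $v(\xi)$, so
\begin{equation}\label{neg}
m_{w,k}(\xi)=m_w(\xi)=w^{v(\xi)}m_1(\xi).
\end{equation}

Let $V=K\otimes_\Q\R=\prod_\sigma K_\sigma$, where $\sigma$ runs over the archimedean places. The norm $\N$ extends continuously to $V$, and every nonzero ideal is a lattice in $V$. Besides classical theorems, we quote two facts. The first is that
\begin{equation}\label{inhom}
\sup_{x\in V}\ \inf_{\eta\in\OO}\N(x+\eta)=\mu(1).
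\end{equation}
This is due to Barnes and Swinnerton-Dyer \cite{bsd} for real quadratic fields, to van der Linden \cite{vdl} for the other fields of unit rank one, and to Cerri \cite{cerri} in higher rank. The second is needed only for Corollary \ref{cor2}, and was deduced by Cerri \cite{cerri} from a theorem of Berend \cite{berend}. It says that if $K$ has unit rank at least two and is not CM, then for each $\delta>0$ only finitely many classes $\xi\in K/\OO$ have $m_1(\xi)\geq\delta$.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item There is a constant $B$ with $m_w(\xi)\leq B$ for all $\xi\in K$ and $w\geq1$.
\item If $\xi\notin\OO$, then on $[1,\infty)$ the function $w\mapsto m_w(\xi)$ is the minimum of finitely many monomials $aw^j$ with $a\in\Q_{>0}$ and $j\in\Z$. In particular, $\mu$ is lower semicontinuous on $[1,\infty)$.
\item There are $\xi_0\in K$ and $t_0>0$ with $m_w(\xi_0)\geq t_0$ for all $w\geq1$.
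\end{enumerate}
\end{lemma}
\begin{proof}\
\begin{enumerate}
\item One of $\xi$ and $\xi+1$ has valuation at most $0$. Call it $z_0$. All elements of $z_0+\p$ have the valuation of $z_0$, and one of them lies in a fixed bounded fundamental domain for the lattice $\p$.
\item Choose a positive integer $d$ with $d\xi\in\OO$. For $z\in\xi+\OO$, the pair $(\N(dz),v(dz))$ lies in $\Z_{\geq0}^2$, and for $w\geq1$ the value $F_w(z)$ is nondecreasing in each entry of this pair. A subset of $\Z_{\geq0}^2$ has only finitely many minimal elements for the coordinatewise order, and these compute the infimum.
\item Take a rational prime $\ell\notin\p$, and put $\xi_0=1/\ell$ and $t_0=\ell^{-n}$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lip}
If $1<w_0\leq w\leq w'$ and $k\geq1$, then
\[|\mu_k(w')-\mu_k(w)|\leq B\max\Big(k,\frac1{\log w_0}\Big)\log\frac{w'}{w}.\]
\end{lemma}
\begin{proof}
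It is enough to prove the same bound for each function $m_{w,k}(\xi)$. If $\xi$ is $\p$-integral, then
\[(w/w')^k\,m_{w',k}(\xi)\leq m_{w,k}(\xi)\leq m_{w',k}(\xi)\leq B,\]
and $1-(w/w')^k\leq k\log(w'/w)$. If $v(\xi)=-j<0$, then by (\ref{neg}) the derivative of $m_{w,k}(\xi)$ with respect to $\log w$ has absolute value at most $Bjw_0^{-j}\leq B/\log w_0$.
\end{proof}

\section{Coordinates and loops}\label{sec:loops}

In this section and the next, $K$ has unit rank one. It then has exactly two archimedean places, which we call $s$ and $u$. For $\sigma\in\{s,u\}$ put
\[|z|_\sigma=|\sigma(z)|^{[K_\sigma:\R]/2}.\]
The exponent is at most $1$, so $|\cdot|_\sigma$ satisfies the triangle inequality. This normalization lets us treat real quadratic, complex cubic and totally complex quartic fields together. We write
\[\nu(z)=|z|_s|z|_u=\N(z)^{1/2},\]
and note that $\nu(\eta)\geq1$ for nonzero $\eta\in\OO$. Replacing a unit of infinite order by a suitable power, we obtain a unit $\eps$ with
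\[\lambda:=|\eps|_u\geq4,\qquad|\eps|_s=\lambda^{-1},\qquad a:=v(\eps-1)\geq1.\]
Thus $s$ and $u$ are the stable and unstable directions of $\eps$. Put $R=q^a$, a positive integer lying in $\p^a$.

The first lemma picks out two consecutive elements of small norm in a coset.

\begin{lemma}\label{consecutive}
Let $\xi\in K\setminus\OO$ and $0<\delta\leq1/8$, and suppose that
\[D=\{z\in\xi+\OO\ |\ \nu(z)<\delta\}\]
is nonempty. Then there are distinct $x,y\in D$ such that, with $\beta=x-y$,
\begin{enumerate}
\item $|x|_s\leq2\delta/|\beta|_u$ and $|y|_u\leq2\delta/|\beta|_s$;
\item every $z\in D$ other than $x$ satisfies $|z|_u\leq2\delta/|\beta|_s$ or $|z|_u\geq|\beta|_u/(8\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z,z'\in D$ be distinct, with $|z'|_u\leq|z|_u$. Then
\[1\leq\nu(z-z')\leq2|z|_u(|z|_s+|z'|_s)<2\delta+2|z|_u|z'|_s,\]
so $|z|_u|z'|_s>1/4$. Since $\nu(z)$ and $\nu(z')$ are less than $\delta$, this gives
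\begin{equation}\label{lacunary}
|z'|_u<4\delta|z|_u\qquad\text{and}\qquad|z|_s<4\delta|z'|_s,
\end{equation}
where $4\delta\leq1/2$.

Fix any $x\in D$. Some positive power of $\eps$ fixes $\xi$ modulo $\OO$ and so permutes $D$. Hence $D$ has elements $z$ with $|z|_u<|x|_u$, and by (\ref{lacunary}) there is one, $y$, for which $|y|_u$ is largest. By (\ref{lacunary}) we have $|\beta|_u\leq2|x|_u$ and $|\beta|_s\leq2|y|_s$, and the first assertion follows from $\nu(x),\nu(y)<\delta$. Any $z\in D$ other than $x$ has either $|z|_u\leq|y|_u$ or $|z|_u>|x|_u/(4\delta)$, which gives the second.
\end{proof}

We now build a coset that contains a chain of elements whose successive differences are unit multiples of a given nonzero $\beta\in\OO$. For an integer $p\geq1$, let
\[P_i=ip+\lfloor i/R\rfloor\quad(i\in\Z),\qquad P=Rp+1.\]
Then $P_{i+1}-P_i\in\{p,p+1\}$ and $P_{i+R}=P_i+P$. The \emph{loop} on $\beta$ with spacing $p$ is the sequence
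\begin{equation}\label{loopdef}
x_i=\frac{\beta}{1-\eps^{-P}}\sum_{j=i}^{i+R-1}\eps^{-P_j}\in K\qquad(i\in\Z).
\end{equation}

\begin{lemma}\label{loop}
For every $i\in\Z$ the following hold.
\begin{enumerate}
\item $x_i-x_{i+1}=\eps^{-P_i}\beta$. In particular $x_i\in x_0+\OO$.
\item The ratios $|x_i|_u/(\lambda^{-P_i}|\beta|_u)$ and $|x_i|_s/(\lambda^{P_{i-1}}|\beta|_s)$ lie in $[2/3,4/3]$.
\item $v(x_i)\geq v(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}\
\begin{enumerate}
\item The two sums in (\ref{loopdef}) differ by $\eps^{-P_i}-\eps^{-P_i-P}$.
\item Expanding $(1-\eps^{-P})^{-1}$ as a geometric series at each place gives
\[x_i=\beta\sum_{j\geq i}\eps^{-P_j}\ \text{ in }K_u,\qquad x_i=-\beta\sum_{j<i}\eps^{-P_j}\ \text{ in }K_s.\]
In each series the sizes of the terms fall by a factor of at least $4$ at each step away from the largest one. The other terms therefore add up to at most a third of the largest.
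\item Every power of $\eps$ is congruent to $1$ modulo $\p^a$, so the sum in (\ref{loopdef}) is congruent to $R$ and lies in $\p^a$. On the other hand,
\[\frac{\eps^P-1}{\eps-1}=1+\eps+\cdots+\eps^{P-1}\equiv P\equiv1\pmod\p,\]
so the denominator in (\ref{loopdef}) has valuation exactly $a$.\qedhere
\end{enumerate}
\end{proof}

\section{Lower bounds via loops}\label{sec:lb}

The next proposition is the main step in rank one. A coset with a large value of $m_w$ may owe that value to elements of very high valuation. We replace it by a loop, which does almost as well using only valuations up to $k$.

\begin{proposition}\label{rankone}
If $K$ has unit rank one, there is a constant $C$, depending only on $K$ and $\p$, such that
\[0\leq\mu(w)-\mu_k(w)\leq Cw^{-k/4}\]
for all $w\geq1$ and $k\geq1$.
\end{proposition}
\begin{proof}
Fix $\xi\in K\setminus\OO$, and put
\[t=m_w(\xi)>0,\qquad\delta=(tw^{-k})^{1/2}.\]
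We will find $\xi'\in K$ with
\begin{equation}\label{goal}
m_{w,k}(\xi')\geq(1-O(\delta^{1/2}))\,t.
\end{equation}
This suffices, since $t\delta^{1/2}\leq B^{5/4}w^{-k/4}$. Here and below, the constants implied by $O$, $\ll$ and $\gg$ depend only on $\lambda$. We may assume that $\delta$ is small in terms of $\lambda$, as (\ref{goal}) is otherwise trivial.

Let $D$ be the set in Lemma \ref{consecutive}. For $z\in\xi+\OO$ we claim that
\begin{equation}\label{dichotomy}
z\in D\ \Longrightarrow\ v(z)>k,\qquad\qquad z\notin D\ \Longrightarrow\ F_{w,k}(z)\geq t.
\end{equation}
Indeed, if $z\in D$ then $t\leq F_w(z)<tw^{v(z)-k}$. If $z\notin D$, then either $v(z)\leq k$ and $F_{w,k}(z)=F_w(z)\geq t$, or $v(z)>k$ and $F_{w,k}(z)\geq\delta^2w^k=t$. So if $D$ is empty we can take $\xi'=\xi$.

Suppose that $D$ is nonempty, and take $x$, $y$ and $\beta$ from Lemma \ref{consecutive}. Then $v(\beta)>k$. Write $b_s=|\beta|_s$ and $b_u=|\beta|_u$, and let $p$ be the integer with
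\[3\lambda\delta\leq\lambda^{-p}b_sb_u<3\lambda^2\delta.\]
Since $b_sb_u\geq1$ and $\delta$ is small, we have $p\geq1$. Let $(x_i)$ be the loop on $\beta$ with spacing $p$, and put $\xi'=x_0$. For every $i$,
\begin{equation}\label{spacing}
3\delta\leq\lambda^{-(P_{i+1}-P_i)}b_sb_u<3\lambda^2\delta.
\end{equation}
Lemma \ref{loop} now gives $\delta<\nu(x_i)<1$ and $v(x_i)>k$. It follows that $\xi'\notin\OO$ and that
\begin{equation}\label{junction}
F_{w,k}(x_i)\geq\delta^2w^k=t.
\end{equation}

Let $z'\in\xi'+\OO$. Since $z'\neq0$, there is an $i\in\Z$ with
\[\lambda^{-P_{i+1}}b_u\delta^{-1/2}\leq|z'|_u<\lambda^{-P_i}b_u\delta^{-1/2}.\]
In view of (\ref{junction}) we may assume that $z'\neq x_i$. We will compare $z'$ with an element of the original coset. Put
\[x'=\eps^{P_i}x_i,\qquad y'=\eps^{P_i}x_{i+1},\qquad z''=\eps^{P_i}z'.\]
Lemma \ref{loop} and (\ref{spacing}) give
\[|x'|_u\leq\tfrac43b_u,\qquad|x'|_s\ll\delta/b_u,\qquad|y'|_u\ll\delta/b_s.\]
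Since $x'-y'=\beta=x-y$, we may define $e=x'-x=y'-y$. We estimate $|e|_s$ and $v(e)$ from the first expression and $|e|_u$ from the second. Using Lemma \ref{consecutive} and (\ref{dichotomy}), we obtain
\begin{equation}\label{error}
|e|_s\ll\delta/b_u,\qquad|e|_u\ll\delta/b_s,\qquad v(e)>k.
\end{equation}

Next we show that $z''$ is much larger than $e$ at both places. The choice of $i$ and (\ref{spacing}) give
\begin{equation}\label{usize}
3\delta^{1/2}/b_s\leq|z''|_u<b_u\delta^{-1/2}.
\end{equation}
Also $z''-x'$ is a nonzero element of $\OO$, so
\[1\leq(|z''|_u+|x'|_u)(|z''|_s+|x'|_s)\leq3b_u\delta^{-1/2}|z''|_s+O(\delta^{1/2}),\]
and therefore $|z''|_s\gg\delta^{1/2}/b_u$. Together with (\ref{error}) and (\ref{usize}), this shows that $|e|_\sigma\ll\delta^{1/2}|z''|_\sigma$ for $\sigma=s,u$.

Finally, let
\[z=z''-e=x+(z''-x').\]
This is an element of $\xi+\OO$ different from $x$, and
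\begin{equation}\label{compare}
|z''|_\sigma=(1+O(\delta^{1/2}))|z|_\sigma\quad(\sigma=s,u),\qquad\min(v(z''),k)=\min(v(z),k).
\end{equation}
By (\ref{usize}) we have $\delta^{1/2}/b_s\ll|z|_u\ll b_u\delta^{-1/2}$. As $\delta$ is small, the second part of Lemma \ref{consecutive} shows that $z\notin D$. Hence (\ref{compare}) and (\ref{dichotomy}) give
\[F_{w,k}(z')=F_{w,k}(z'')=(1+O(\delta^{1/2}))F_{w,k}(z)\geq(1-O(\delta^{1/2}))\,t.\]
This proves (\ref{goal}).
\end{proof}

A simpler family of periodic points shows what happens for weights below the norm.

\begin{proposition}\label{below}
If $K$ has unit rank one and $0<w<1$, then $\mu(w)=\infty$.
\end{proposition}
\begin{proof}
Take a rational prime $\ell\notin\p$, and replace $\eps$ by a power so that $\eps\equiv1\pmod\ell$. Put
\[\xi_p=\frac1\ell+\frac1{\eps^p-1}.\]
Along the sequence $p=j!$ we have $v(\xi_p)\to-\infty$. By (\ref{neg}), it is enough to show that $\liminf_{p\to\infty}m_1(\xi_p)>0$.

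Suppose instead that $\nu(z_p)\to0$ along a subsequence, with $z_p\in\xi_p+\OO$. Multiplying by suitable powers of $\eps$ makes the $z_p$ tend to $0$ in $V$. The class of $\eps^i\xi_p$ modulo $\OO$ is that of $1/\ell+\eps^i/(\eps^p-1)$, and it depends only on $i$ modulo $p$. So $1/\ell+\theta_p\to0$ in $V/\OO$, where $\theta_p=\eps^{i_p}/(\eps^p-1)$ and $0\leq i_p<p$. Now
\[|\theta_p|_s\leq\tfrac43\lambda^{-i_p},\qquad|\theta_p|_u\leq\tfrac43\lambda^{i_p-p}.\]
The $\theta_p$ therefore have a limit point $\theta\in V$ with a vanishing coordinate, and $1/\ell+\theta\in\OO$. Reading off that coordinate gives $1/\ell\in\OO$, which is absurd.
\end{proof}

\section{Fields of higher unit rank}\label{sec:higher}

Suppose now that $K$ has unit rank at least two. We show that capping the valuation at a large enough level changes nothing. The argument pushes points near the origin onto a single archimedean factor and uses the fact that the units are not discrete there. This is Berend's method \cite{berend}, in the form used by McGown \cite{mcgown}. We need a version that keeps track of valuations and includes CM fields.

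Fix an archimedean place $\sigma$, and regard $K_\sigma$ as the subspace of $V$ on which the other coordinates vanish. Let $H$ be the closure of $\sigma(\OO^\times)$ in $K_\sigma^\times$. Call a subspace of $V$ \emph{rational} if it is spanned by elements of $K$. By Kronecker's theorem, if $E$ is the smallest rational subspace containing a vector $y$, then $\R y+(E\cap\p^k)$ is dense in $E$ for every $k\geq1$.

\begin{lemma}\label{dense}
For each $y\in K_\sigma^\times$ there are a nonzero $\eta_0\in\OO$ and an integer $k>v(\eta_0)$ such that $\eta_0$ lies in the closure of $Hy+\p^k$ in $V$.
\end{lemma}
\begin{proof}
A discrete subgroup of $\C^\times$ has rank at most one, so $H$ is not discrete. Being closed, it contains a one-parameter subgroup $\{\exp(\alpha\tau)\ |\ \tau\in\R\}$ with $\alpha\in K_\sigma\setminus\{0\}$.

Suppose first that $\alpha$ is real. Since $-1\in H$, the closure of $Hy$ contains $\R y$. Let $E$ be the smallest rational subspace containing $y$. By Kronecker's theorem, any nonzero $\eta_0\in E\cap\OO$ and any $k>v(\eta_0)$ will do.

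Suppose now that $\alpha$ is not real, so that $K_\sigma=\C$. Each proper rational subspace lies in the kernel of a form $x\mapsto\mathrm{Tr}(\gamma x)$ with $\gamma\in K^\times$. On $K_\sigma$ this form is $2\,\mathrm{Re}(\sigma(\gamma)x)$, whose kernel is a line. Only countably many lines arise, so there is $\theta\in K_\sigma$ with $|\theta|=1$ that lies in no proper rational subspace. Then $\R\theta+\p$ is dense in $V$.

The group $H$ is unbounded, and $\exp(\alpha\tau)$ takes every argument as $\tau$ runs over a bounded interval. Hence there are $y_j\in Hy$ with $|y_j|\to\infty$ and $\alpha y_j/|\alpha y_j|=\theta$. Passing to a subsequence, we may assume that $y_j$ converges modulo $\p$ to some $y_\infty\in V$. For fixed $\tau\in\R$, the set $Hy$ contains
\[\exp\big(\alpha\tau/|\alpha y_j|\big)\,y_j=y_j+\tau\theta+o(1).\]
So the closure of $Hy+\p$ contains $y_\infty+\R\theta+\p$ and is all of $V$. We may take $\eta_0=1$ and $k=1$.
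\end{proof}

\begin{proposition}\label{away}
Suppose that $K$ has unit rank at least two, and let $t>0$ and $w_1\geq1$. There is $\delta>0$ such that $m_1(\xi)\geq\delta$ whenever $w\in[1,w_1]$ and $m_w(\xi)\geq t$.
\end{proposition}
\begin{proof}
If $v(\xi)<0$, then $m_1(\xi)\geq t$ by (\ref{neg}). If $\xi$ is $\p$-integral, then $m_{w_1}(\xi)\geq t$. So if the claim fails, there are $x_j\in K^\times$ with $m_{w_1}(x_j)\geq t$ and $\N(x_j)\to0$. Since $F_{w_1}(x_j)\geq t$, we must have $v(x_j)\to\infty$.

By Dirichlet's unit theorem, we may multiply each $x_j$ by a unit so that $|\sigma(x_j)|$ stays between two positive constants while the other coordinates tend to $0$. A subsequence then converges in $V$ to some $y\in K_\sigma^\times$. Let $\gamma$ be a unit and let $\eta\in\OO$ be nonzero. For large $j$ we have $v(\gamma x_j+\eta)=v(\eta)$, and so $\N(\gamma x_j+\eta)\geq tw_1^{-v(\eta)}$. Letting $j\to\infty$ and using the continuity of $\N$, we find that
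\begin{equation}\label{repel}
\N(hy+\eta)\geq tw_1^{-v(\eta)}\qquad\text{for all }h\in H\text{ and nonzero }\eta\in\OO.
\end{equation}
But by Lemma \ref{dense}, the point $hy+\eta$ can be brought arbitrarily close to $0$ with $h\in H$ and $\eta\in-\eta_0+\p^k$. All these $\eta$ have valuation $v(\eta_0)$, which contradicts (\ref{repel}).
\end{proof}

\begin{corollary}\label{stabilize}
If $K$ has unit rank at least two and $1<w_0\leq w_1$, then there is $k$ such that $\mu=\mu_k$ on $[w_0,w_1]$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{away} with the number $t=t_0$ of Lemma \ref{basic}, and choose $k\geq1$ with $\delta w_0^k\geq B$. Let $w\in[w_0,w_1]$. In computing $\mu(w)$ we need only consider $\xi$ with $m_w(\xi)\geq t_0$. For such $\xi$, every $z\in\xi+\OO$ with $v(z)>k$ has $F_{w,k}(z)\geq\delta w_0^k\geq m_w(\xi)$, while $F_{w,k}(z)=F_w(z)$ for the other $z$. Hence $m_{w,k}(\xi)=m_w(\xi)$.
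\end{proof}

\section{Weights near the norm}\label{sec:endpoint}

The estimates above degenerate as $w\to1$. At this endpoint we use instead that the elements of high valuation in a coset are far apart, so that a unit can move all of them away from the origin at once. The argument applies in every positive unit rank.

\begin{proposition}\label{endpoint}
We have $\limsup_{w\to1^+}\mu(w)\leq\mu(1)$.
\end{proposition}
\begin{proof}
Suppose that $t>0$, that $w_j>1$ tends to $1$, and that $m_{w_j}(\xi_j)\geq t$ for some $\xi_j\in K$. We must show that $t\leq\mu(1)$. Choose integers $k_j\to\infty$ so slowly that $t_j=tw_j^{-k_j}$ tends to $t$. Call $z\in\xi_j+\OO$ \emph{exceptional} if $\N(z)<t_j$. Since $F_{w_j}(z)\geq t$, an exceptional element is nonzero and has $v(z)>k_j$.

Write $\|z\|=\max_\sigma|\sigma(z)|$ and $\rho_j=\frac12q^{k_j/n}$. Two distinct exceptional elements $z,z'$ of $\xi_j+\OO$ differ by a nonzero element of $\p^{k_j}$, whose norm is at least $q^{k_j}$. So
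\begin{equation}\label{apart}
\|\gamma z-\gamma z'\|\geq2\rho_j\qquad\text{for every unit }\gamma.
\end{equation}

Fix a unit $\eps$ of infinite order, and suppose that $\xi_j+\OO$ contains an exceptional element $z$. By Dirichlet's unit theorem, some unit multiple of $z$ has size at most a constant times $t^{1/n}$, and this is less than $\rho_j$ for large $j$. Repeated multiplication by $\eps$ sends the size to infinity, and increases it by a factor of at most $\|\eps\|$ at each step. Hence there is a unit $\gamma$ with
\[\rho_j/\|\eps\|<\|\gamma z\|\leq\rho_j.\]
By (\ref{apart}), all other exceptional elements $z'$ have $\|\gamma z'\|\geq\rho_j$. Replacing $\xi_j$ by $\gamma\xi_j$, we may therefore assume, for all large $j$, that every exceptional element of $\xi_j+\OO$ has size greater than $\rho_j/\|\eps\|$.

Now translate each $\xi_j$ into a fixed bounded fundamental domain for $\OO$, and pass to a subsequence converging to $x\in V$. For fixed $\eta\in\OO$ the elements $\xi_j+\eta$ are bounded, so they are not exceptional for large $j$. Thus $\N(x+\eta)\geq t$ for every $\eta\in\OO$, and (\ref{inhom}) gives $t\leq\mu(1)$.
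\end{proof}

\section{Applications to Euclidean minima and windows}\label{sec:apps}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basic}, the function $\mu$ is bounded and lower semicontinuous on $[1,\infty)$. With Proposition \ref{endpoint}, this gives continuity at $w=1$.

Let $1<w_0\leq w_1$. If the unit rank is at least two, then $\mu$ is Lipschitz on $[w_0,w_1]$ by Corollary \ref{stabilize} and Lemma \ref{lip}. Suppose that the unit rank is one. Let $w_0\leq w<w'$, with $h=\log(w'/w)\leq1/2$. Proposition \ref{rankone} and Lemma \ref{lip} give
\[|\mu(w')-\mu(w)|\leq Cw_0^{-k/4}+B\max\Big(k,\frac1{\log w_0}\Big)h\]
for every $k\geq1$. Taking $k=\lceil4\log(1/h)/\log w_0\rceil$ bounds the right side by a constant multiple of $h\log(1/h)$, where the constant depends only on $K$, $\p$ and $w_0$. Since $M(f_c)=\mu(c/q)$, the theorem follows.
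\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We have $M(f_c)\leq1$ on the window and $M(f_c)\geq1$ at the weights $c>1$ outside it. An endpoint in $(q,\infty)$ lies in the closure of both sets, so the first assertion follows from continuity. For the second, continuity at $q$ gives $M(f_c)<1$ on an interval $[q,q')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Fix $w_1\geq1$. By Proposition \ref{away} and the finiteness theorem of Cerri quoted in Section \ref{sec:mw}, only finitely many classes $\xi\in K/\OO$ satisfy $m_w(\xi)\geq t_0$ for some $w\in[1,w_1]$. On $[1,w_1]$, the function $\mu$ is the maximum of $m_w(\xi)$ over these classes. By Lemma \ref{basic}, each $m_w(\xi)$ is a minimum of finitely many monomials with rational coefficients. Two distinct monomials agree for at most one positive $w$, so the first assertion follows.

In particular, the supremum defining $M(f_c)$ is attained for $c\geq q$. Such a weight therefore lies in the window exactly when $M(f_c)<1$, which is a relatively open condition. Let $c_0\in(q,\infty)$ be an endpoint of the window. Then $M(f_{c_0})=1$, and on a short interval to one side of $c_0$ we have $M(f_c)=ac^j<1$ with $a\in\Q$ and $j\in\Z$. Hence $ac_0^j=1$ and $j\neq0$, so $c_0$ is a root of a rational number.
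\end{proof}

\end{document}
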